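# A short proof of existence and uniqueness for the rate-independent system with energy $tJ(u)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mielke proved that the rate-independent system with energy $tJ(u)$ and a Hilbert norm as dissipation has a unique left-continuous energetic solution, without any compactness assumption. His proof converts energetic solutions into gradient flows and back. We give a direct proof from one elementary inequality for the quantity $\|x-y\|^2-t^2(J(x)-J(y))^2$. It uses no gradient flow, subdifferential, reparametrization or analysis of jumps. It also gives a sharp estimate for the dependence on the initial value.

## 1. Introduction

Let $X$ be a real Hilbert space. Let $J:X\to[0,\infty]$ be convex and lower semicontinuous, with $\operatorname{dom}J=\{J<\infty\}\neq\emptyset$. Following [M, §4], a map $u:[0,\infty)\to X$ is an *energetic solution* if $J\circ u\in L^1_{\rm loc}([0,\infty))$ and

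$$tJ(u(t))\le tJ(z)+\|z-u(t)\|\qquad(t\ge0,\ z\in X),\tag{S}$$

$$tJ(u(t))+\operatorname{Var}(u;[r,t])=rJ(u(r))+\int_r^tJ(u(\tau))\,d\tau\qquad(0\le r<t),\tag{E}$$

$$\lim_{t\downarrow0}\|u(t)-u(0)\|=0.\tag{I}$$

Here $0\cdot\infty=0$, and $\operatorname{Var}(u;[r,t])$ is the supremum of $\sum_k\|u(t_k)-u(t_{k-1})\|$ over all partitions of $[r,t]$. For $x,y\in\operatorname{dom}J$ put

$$Q_t(x,y)=\|x-y\|^2-t^2\big(J(x)-J(y)\big)^2 .$$

**Theorem.** *For every $u^0\in\operatorname{dom}J$ there is exactly one left-continuous energetic solution with $u(0)=u^0$. Moreover, any two energetic solutions $u,v$ satisfy, for all $t>0$,*

$$Q_t(u(t),v(t))+\int_0^t2\tau\big(J(u(\tau))-J(v(\tau))\big)^2d\tau\le\|u(0)-v(0)\|^2,\tag{1}$$

*and both terms on the left are nonnegative.*

### Previous results

Energetic solutions go back to Mielke, Theil and Levitas [MTL, MT]. Their general existence theory rests on compactness assumptions [MRou]. The classical uniqueness results require smooth, uniformly convex energies [MT, BKS, MRos].

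The first sentence of the Theorem is due to Mielke [M, Theorem 1.1], who states it for positively one-homogeneous $J$ with dense domain. His is the only earlier proof I know. It has three parts.

1. Brézis's theory [B] supplies the gradient flow of $J$ and fine properties of its right derivative.
2. For existence, the flow is reparametrized by a generalized inverse of its speed.
3. For uniqueness, the jumps of an energetic solution are analysed and filled with segments, and the curve is reparametrized by a weighted variation. The result is shown to lie in $H^1_{\rm loc}$, and the convex chain rule identifies it as the gradient flow.

### What is new

The contributions are the quantity $Q_t$, the estimate (1), and the resulting proof. A single inequality, Lemma 2, gives both uniqueness and existence. Besides elementary real analysis, we use only the textbook fact that a proper, convex, lower semicontinuous, coercive function on a Hilbert space attains its minimum. Neither homogeneity nor density of the domain is needed.

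The proof occupies Sections 2–5. Section 6, which is not needed for it, shows that (1) is sharp and answers a question of [M] about initial values of infinite energy.

The auxiliary steps use known ideas and are proved here in full. Incremental minimization and the Riemann-sum argument for (E) are standard [MT, MRou]. The Gronwall step in Lemma 1 and the closedness of stability also appear in [M, §4]. Replacing compactness by a comparison of two discretizations is in the spirit of Crandall and Liggett [CL].

### Motivation

The following formal computation is not used in the proof. Smooth solutions satisfy $\dot u=-\alpha\nabla J(u)$ with $\alpha\ge0$, and $\|\nabla J(u)\|=1/t$ whenever $\alpha>0$. Thus $\frac{d}{dt}J(u)=-\alpha/t^2$. Let $v$ be a second solution, with coefficient $\beta$, and put $\delta=J(u)-J(v)$. Convexity gives

$$\langle\dot u-\dot v,u-v\rangle\le(\beta-\alpha)\delta=t^2\delta\dot\delta .$$

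This says that $\frac{d}{dt}Q_t(u,v)\le-2t\delta^2$, which integrates to (1).

## 2. Chains

Call $x\in\operatorname{dom}J$ *$t$-stable* if

$$t\big(J(x)-J(z)\big)\le\|x-z\|\qquad\text{for all }z\in\operatorname{dom}J.$$

For $t>0$, condition (S) says exactly that $u(t)$ is $t$-stable. For $t=0$ it is void. Testing two stable points against each other gives

$$Q_t(x,y)\ge0\qquad\text{if $x$ and $y$ are $t$-stable.}\tag{2}$$

A *chain* on a set $A\subset[0,\infty)$ is a map $u:A\to\operatorname{dom}J$ such that each $u(t)$ is $t$-stable and

$$\|u(t)-u(r)\|\le t\big(J(u(r))-J(u(t))\big)\qquad\text{for all }r<t\text{ in }A.\tag{D}$$

Along a chain, $J\circ u$ is nonincreasing. The restriction of a chain to a subset is again a chain.

**Lemma 1.**

(a) *Let $J\circ u\in L^1_{\rm loc}((0,\infty))$. If (S) holds for $t>0$ and (E) holds for $0<r<t$, then $u$ is a chain on $(0,\infty)$.*

(b) *A chain on an interval $[r,t]$ satisfies (E) on that interval.*

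*Proof.* Write $j=J\circ u$.

(a) Fix $r>0$ and put $F(t)=rj(r)+\int_r^tj$ for $t\ge r$. By (E), $tF'(t)=tj(t)\le F(t)$ almost everywhere. So the locally absolutely continuous function $F(t)/t$ is nonincreasing, and $F(t)\le tj(r)$. Using (E) again,
$$tj(t)+\|u(t)-u(r)\|\le F(t)\le tj(r),$$
which is (D).

(b) Take a partition $(t_k)$ of $[r,t]$ with mesh $h$, and put $a_k=j(t_{k-1})-j(t_k)\ge0$. Stability of $u(t_{k-1})$ and (D) give
$$t_{k-1}a_k\le\|u(t_k)-u(t_{k-1})\|\le t_ka_k .$$
Hence $\sum_k\|u(t_k)-u(t_{k-1})\|$ differs by at most $hj(r)$ from
$$\sum_kt_ka_k=rj(r)-tj(t)+\sum_k(t_k-t_{k-1})\,j(t_{k-1}).$$
The last sum is a Riemann sum of the monotone function $j$. Refining a partition does not decrease $\sum_k\|u(t_k)-u(t_{k-1})\|$. We may therefore choose partitions with $h\to0$ along which these sums tend to $\operatorname{Var}(u;[r,t])$. The limit is (E). ∎

## 3. The key inequality

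**Lemma 2.** *Let $0\le r<t$ and $\varepsilon\ge\sqrt{t^2-r^2}$. Let $x,x',y\in\operatorname{dom}J$ and put $a=J(x)-J(x')$. If $x$ is $r$-stable and $\|x-x'\|\le ta$, then*

$$Q_r(x',y)\le Q_r(x,y)+\varepsilon a\,\big(2\|x-y\|+\varepsilon a\big).$$

*Proof.* We may assume $a>0$, since otherwise $a=0$ and $x'=x$. Put
$$p=\frac{x-x'}{a},\qquad q=x-y,\qquad\delta=J(x)-J(y).$$
Then $\|p\|^2\le t^2\le r^2+\varepsilon^2$. For $\mu>0$, the convex combination $z=(x'+\mu ay)/(1+\mu a)$ satisfies
$$x-z=\frac{a}{1+\mu a}(p+\mu q),\qquad J(x)-J(z)\ge\frac{a}{1+\mu a}(1+\mu\delta).$$
Stability of $x$ therefore gives $r(1+\mu\delta)\le\|p+\mu q\|$. Multiply by $2r$ and use $2rc\le r^2+c^2$:
$$2r^2(1+\mu\delta)\le r^2+\|p+\mu q\|^2\le2r^2+\varepsilon^2+2\mu\langle p,q\rangle+\mu^2\|q\|^2 .$$
It follows that
$$2\big(r^2\delta-\langle p,q\rangle\big)\le\inf_{\mu>0}\Big(\frac{\varepsilon^2}{\mu}+\mu\|q\|^2\Big)=2\varepsilon\|q\|.$$
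Since $Q_r(x',y)=\|q-ap\|^2-r^2(\delta-a)^2$, we conclude that
$$Q_r(x',y)-Q_r(x,y)=2a\big(r^2\delta-\langle p,q\rangle\big)+a^2\big(\|p\|^2-r^2\big)\le2\varepsilon a\|q\|+\varepsilon^2a^2.\qquad∎$$

**Lemma 3.** *Let $u,v$ be chains on a grid $\{t_0<\dots<t_N=T\}$ of mesh $h$. Put*
$$\delta=J\circ u-J\circ v,\quad d=\|u(t_0)-v(t_0)\|,\quad M=J(u(t_0))+J(v(t_0)),\quad\varepsilon=\sqrt{2Th}.$$
*Then*
$$Q_T(u(T),v(T))+\sum_{k=1}^N(t_k^2-t_{k-1}^2)\,\delta(t_k)^2\le d^2+\varepsilon M(2d+2TM+\varepsilon M).$$

*Proof.* Write $u_k=u(t_k)$ and $v_k=v(t_k)$. The drops $a_k=J(u_{k-1})-J(u_k)$ and $b_k=J(v_{k-1})-J(v_k)$ are nonnegative, and $\sum_k(a_k+b_k)\le M$. By (D), $\|u_k-v_l\|\le d+TM$ for all $k,l$. Also $t_k^2-t_{k-1}^2\le\varepsilon^2$.

Apply Lemma 2 with $r=t_{k-1}$ and $t=t_k$, first to $(x,x',y)=(u_{k-1},u_k,v_{k-1})$ and then to $(v_{k-1},v_k,u_k)$. Since $Q_r$ is symmetric,
$$\begin{aligned}Q_{t_k}(u_k,v_k)+(t_k^2-t_{k-1}^2)\delta(t_k)^2&=Q_{t_{k-1}}(u_k,v_k)\\&\le Q_{t_{k-1}}(u_{k-1},v_{k-1})+\varepsilon(a_k+b_k)(2d+2TM+\varepsilon M).\end{aligned}$$
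Sum over $k$ and use $Q_{t_0}(u_0,v_0)\le d^2$. ∎

## 4. The estimate (1) and uniqueness

Let $u,v$ be energetic solutions. By Lemma 1(a) they are chains on $(0,\infty)$. Fix $0<r<t$ and apply Lemma 3 to partitions of $[r,t]$ with mesh tending to $0$.

On $[r,t]$, the function $\delta=J\circ u-J\circ v$ is a difference of bounded monotone functions. Hence the sums in Lemma 3 converge to the corresponding integral, and
$$Q_t(u(t),v(t))+\int_r^t2\tau\,\delta(\tau)^2\,d\tau\le\|u(r)-v(r)\|^2 .$$
Letting $r\downarrow0$ and using (I) gives (1). Its first term is nonnegative by (2).

If $u(0)=v(0)$, both terms on the left of (1) vanish for every $t>0$. The second shows that $\delta=0$ almost everywhere. The first then gives $\|u(t)-v(t)\|=t|\delta(t)|=0$ almost everywhere. If $u$ and $v$ are left-continuous, they agree everywhere. ∎

## 5. Existence

We use the following observation:

$$\text{if $x_n$ is $t_n$-stable, $x_n\to x$ and $t_n\to t>0$, then $x$ is $t$-stable and $J(x_n)\to J(x)$.}\tag{3}$$

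Indeed, for every $z\in\operatorname{dom}J$,
$$J(x)\le\liminf J(x_n)\le\limsup J(x_n)\le J(z)+\|x-z\|/t.$$
So $x$ is $t$-stable, and the choice $z=x$ gives the convergence.

**Step 1: discrete chains.** Let $G_n=2^{-n}\{0,1,2,\dots\}$ and $G=\bigcup_{n\ge0}G_n$. Put $u_n(0)=u^0$. For positive $t\in G_n$, choose $u_n(t)$ recursively as a minimizer of
$$z\mapsto tJ(z)+\|z-u_n(t-2^{-n})\|.$$
A minimizer exists because this function is proper, convex, lower semicontinuous and coercive.

By minimality and the triangle inequality, $u_n(t)$ is $t$-stable. Comparison with $z=u_n(t-2^{-n})$ gives (D) for consecutive grid points. In particular the energy drops are nonnegative, so summing gives (D) for all pairs. Thus $u_n$ is a chain on $G_n$.

**Step 2: the limit at dyadic times.** The numbers $J(u_n(t))$ lie in $[0,J(u^0)]$. By a diagonal argument, pass to a subsequence along which they converge for every $t\in G$.

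For $m\ge n$, both $u_n$ and $u_m$ are chains on $G_n$. For positive $t\in G_n$, Lemma 3 on $G_n\cap[0,t]$, with $d=0$ and $M=2J(u^0)$, gives
$$\|u_n(t)-u_m(t)\|^2\le t^2\big(J(u_n(t))-J(u_m(t))\big)^2+C\,2^{-n/2},\tag{4}$$
where $C$ depends only on $t$ and $J(u^0)$. So for each $t\in G$ the subsequence $u_n(t)$ is Cauchy in $X$. Call its limit $w(t)$. By (3), $w$ is a chain on $G$, and $w(0)=u^0$.

**Step 3: all times.** Put $u(0)=u^0$ and
$$u(t)=\lim_{s\to t,\ s<t,\ s\in G}w(s)\qquad(t>0).$$
This limit exists: the monotone function $J\circ w$ has a finite left limit at $t$, so (D) gives the Cauchy criterion. Being a function of left limits, $u$ is left-continuous. By (3), it is a chain on $[0,\infty)$.

In particular (S) holds. The function $J\circ u$ is monotone and bounded, hence locally integrable. Lemma 1(b) gives (E). Finally, (D) gives $\|u(t)-u^0\|\le tJ(u^0)$, which implies (I). This completes the proof of the Theorem. ∎

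## 6. Two complements

### The estimate (1) is sharp

Take the Euclidean plane and $J(x)=\max\{|x_1|,|x_2|\}$. Let
$$u(t)=\mathbf 1_{[0,\sqrt2]}(t)\,(1,1),\qquad v(t)=\mathbf 1_{[0,1]}(t)\,(1,0).$$
Stability follows from $J(z)\ge(z_1+z_2)/2$ and $J(z)\ge z_1$ respectively, and (D) is immediate. So both maps are energetic solutions.

The two terms on the left of (1) are $(1,0)$ for $t\le1$, then $(2-t^2,\,t^2-1)$ for $1<t\le\sqrt2$, and $(0,1)$ afterwards. Equality thus holds in (1) for every $t$. The distance $\|u-v\|$ itself jumps up from $1$ to $\sqrt2$, so the plain distance could not replace $Q_t$.

### Initial values of infinite energy

If $J(u^0)=\infty$, the variation near $t=0$ can be infinite. In the remark "Attainment of the initial condition" in [M, §4.2], Mielke proposes to require (E) only for $r>0$, together with the initial condition
$$\|u(t)-\tilde u(t)\|\to0\quad(t\downarrow0),\qquad\text{where $\tilde u(t)$ minimizes }z\mapsto\|z-u^0\|+tJ(z).$$
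He asks whether this definition yields existence and uniqueness.

For every $z\in\operatorname{dom}J$ we have $\|\tilde u(t)-u^0\|\le\|z-u^0\|+tJ(z)$. So for $u^0\in\overline{\operatorname{dom}J}$, his initial condition is equivalent to $u(t)\to u^0$. The following corollary therefore answers the question affirmatively.

**Corollary.** *For every $u^0\in\overline{\operatorname{dom}J}$ there is exactly one left-continuous $u:(0,\infty)\to X$ with $J\circ u\in L^1_{\rm loc}((0,\infty))$ that satisfies (S) for $t>0$, (E) for $0<r<t$, and $u(t)\to u^0$ as $t\downarrow0$.*

*Proof.* Set $u(0)=u^0$. Section 4 used only the listed properties, so it proves uniqueness.

For existence, choose $x_n\in\operatorname{dom}J$ with $x_n\to u^0$, and let $u_n$ be the solution from the Theorem starting at $x_n$. Put $d=\|x_n-x_m\|$ and $\delta=J\circ u_n-J\circ u_m$. By monotonicity, $\delta(\tau)\ge J(u_n(t))-J(x_m)$ for $\tau\le t$. By (1), $\int_0^t2\tau\delta^2\,d\tau\le d^2$. Together these give
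$$tJ(u_n(t))\le tJ(x_m)+d.\tag{5}$$
Since also $J(u_m(t))\le J(x_m)$, we get $t|\delta(t)|\le tJ(x_m)+d$. Now (1) gives $\|u_n(t)-u_m(t)\|\le d+t|\delta(t)|$, and (D) gives $\|u_m(t)-x_m\|\le tJ(x_m)$. Hence
$$\|u_n(t)-x_m\|\le2\|x_n-x_m\|+2tJ(x_m).\tag{6}$$

By (5) with $m$ fixed, the sequence $J(u_n(t))$ is bounded for each $t>0$. Steps 2 and 3 therefore apply at positive times, with (1) in place of (4). They produce a left-continuous chain $u$ on $(0,\infty)$, which satisfies (E) for $0<r<t$ by Lemma 1(b). In the limit, (6) becomes
$$\|u(t)-x_m\|\le2\|u^0-x_m\|+2tJ(x_m).$$
Letting $t\downarrow0$ and then $m\to\infty$ gives $u(t)\to u^0$. ∎

The example in [M, §4.1] infers from infinite variation that $u(0^+)$ does not exist, which would contradict the Corollary. That inference is not valid. The solution there is $\max\{0,u^0-S(t)\}$ with $0\le u^0\in L^2(\mathbb R)$ and $S(t)\downarrow0$ as $t\downarrow0$. It tends to $u^0$ in $L^2$ by dominated convergence.
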